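# Near-tight bounds for online monotone embeddings via $L_1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coester and Huang proved that $n$ points arriving online admit a monotone embedding into HSTs with distortion $O(\log^2 n)$, and with distortion $O(\log n)$ in normed spaces of constant dimension. The only lower bound known was the offline bound $\Omega(\log n)$. We obtain distortion $O(\alpha\log n\log\log n)$ for every space that embeds into $L_1$ with distortion $\alpha$. This gives $O(\log n\log\log n)$ for $\ell_1$ and Euclidean spaces of any dimension. We show that the bound is optimal up to $\operatorname{poly}(\log\log n)$ factors for every $\alpha\le\sqrt{\log n}$. In particular, general metrics require distortion $\log^{3/2-o(1)}n$, so monotone embeddings cannot match offline embeddings. We also obtain the $O(\log^2 n)$ bound without knowledge of $n$.

## 1. Introduction

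Distinct points $v_1,v_2,\dots$ of a metric space $(X,d)$ arrive one at a time. Write $V_t=\{v_1,\dots,v_t\}$. An *online monotone embedding* [CH26] outputs, after the $t$-th arrival, a random ultrametric $d_t$ on $V_t$ such that
$$d\le d_t\ \text{ on }V_t,\qquad d_t\le d_{t-1}\ \text{ on }V_{t-1}.$$
It has *distortion* $K$ if $\mathbb E\,d_t(x,y)\le K\,d(x,y)$ for every fixed sequence of at most $n$ points, every $t$, and all $x,y\in V_t$. Our upper bounds produce 2-HSTs. Our lower bound applies to all ultrametrics.

### Previous results

Offline, the optimal distortion is $\Theta(\log n)$ [Bar96, FRT04]. Coester and Huang [CH26] introduced the monotone model and proved the following upper bounds:

- $O(\log^2 n)$ for general metrics, when $n$ is known.
- $O(\log n)$ for normed spaces of constant dimension. Their proof gives $O(D\log(nD))$ for $\ell_\infty^D$ and loses another factor $D$ for general $D$-dimensional norms.
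- $O(\log^2n\log\log n)$ for unknown $n$, provided distances may be contracted.

Their first open question asks for the optimal distortion between $\log n$ and $\log^2n$.

If distances may never change, the bounds depend on the aspect ratio $\Delta$. They are $O(\log n\log\Delta)$ in general [IMSZ10, BFU20], $O(D\log\Delta)$ in doubling dimension $D$, and $O(\sqrt D\log\Delta)$ in $\ell_2^D$ [BFT24].

### New results

Say that $X$ *$\alpha$-embeds into $L_1$* if some $f:X\to L_1$ satisfies $d(x,y)\le\|f(x)-f(y)\|_1\le\alpha\,d(x,y)$.

**Theorem 1.** Suppose $X$ $\alpha$-embeds into $L_1$, and the algorithm is given $n$ and the image of each arriving point. Then there is an online monotone embedding with distortion $O(\alpha\log n\log\log n)$.

Hilbert space embeds isometrically into $L_1$. So the distortion is $O(\log n\log\log n)$ for $\ell_1$ and $\ell_2$ in **every** dimension, within $O(\log\log n)$ of optimal. By John's theorem, it is $O(\sqrt D\log n\log\log n)$ for every $D$-dimensional normed space.

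**Theorem 2.** For all large $n$ and all $1\le\alpha\le\sqrt{\log_2 n}$, there is a finite space $X$ that $\alpha$-embeds into $L_1$ and on which every online monotone embedding of $n$ points has distortion
$$\Omega\!\left(\frac{\alpha\log n}{(\log\log n)^{21}}\right).$$
This holds even if the algorithm knows $X$ and $n$. In particular, general metrics require distortion $\Omega\big(\log^{3/2}n/(\log\log n)^{21}\big)$.

**Theorem 3.** For general metrics, without knowledge of $n$ and without contraction, there is an online monotone embedding with
$$\mathbb E\,d_t(v_i,v_j)\le O(\log(2i)\log(2j))\,d(v_i,v_j)\qquad(i<j\le t).$$

We do not lower the worst-case bound $O(\log^2n)$ for general metrics. Theorem 2 shows that its exponent cannot go below $3/2$, and the range between $3/2$ and $2$ remains open. We have not optimized the exponent $21$.

### From partitions to HSTs

Both upper bounds maintain, for each *scale* $s\in\{2^j:j\in\mathbb Z\}$, a partition of $V_t$ into clusters of diameter at most $s$. Points in the same cluster are never separated later. For $x\ne y$, set
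$$d_t(x,y)=2\max\{s: x,y\text{ are separated at scale }s\}.$$
This is a monotone 2-HST metric that dominates $d$, and
$$\mathbb E\,d_t(x,y)\le 4d(x,y)+2\sum_{s\ge d(x,y)}s\,\Pr[x,y\text{ are separated at scale }s].\tag{1}$$
Our bounds on this sum also show that $d_t$ is almost surely finite. From here on, notation is local to each section.

## 2. Proof of Theorem 1

Replacing $d$ by the embedded metric costs a factor $\alpha$, so assume $X\subseteq L_1(\Omega)$.

We partition the points by a Poisson process of cuts. Wherever the local volume growth becomes small, we discard most of the cuts. This only merges clusters. The growth rates then telescope over the scales, as in [FRT04]. Very close pairs are handled by a variant of the single exceptional merge of [CH26].

### 2.1 The partition at scale $s$

Assume $n\ge16$. Put $L=\lceil\log_2n\rceil$ and $p=\lceil\log_2L\rceil$. For *levels* $k=0,\dots,p$, define
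$$\lambda_k=2^kp,\qquad \mu_k=20\lambda_k,\qquad r_0=\frac s{256},\qquad r_k=\frac s{256p}\ \ (k\ge1),\qquad \rho_k=\frac{\mu_k}{r_k}.$$
The rates $\rho_k$ increase with $k$, and $\lambda_p\ge\ln n$.

**Cuts.** A pair $(\omega,\tau)\in\Omega\times\mathbb R$ defines the cut $\{x:x(\omega)>\tau\}$. The cuts separating $x$ from $y$ have measure $d(x,y)$. Sample a unit-intensity Poisson process on $\Omega\times\mathbb R\times(0,\infty)$, and call the last coordinate the *mark* of a cut.

Let $N_k(x,y)$ count the cuts of mark at most $\rho_k$ that separate $x$ and $y$. Then $N_k$ is a pseudometric, and $N_k(x,y)$ is Poisson with mean $\rho_kd(x,y)$.

**Centers.** Let $B_t(x,r)$ be the closed ball in $V_t$. A point $x\in V_t$ is *$k$-heavy* at time $t$ if
$$|B_t(x,mr_k)|\le e^{m\lambda_k}|B_t(x,r_k/2)|\quad\text{for all integers }m\ge1.$$
Every point is $p$-heavy.

We maintain growing sets $A_k$ of centers. For $k<p$, after each arrival, repeatedly add to $A_k$ the earliest $k$-heavy point at distance more than $r_k$ from $A_k$. Let $A_p=V_t$. These sets are deterministic.

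**Tests.** A point $x$ *passes test $k$* at time $t$ if some $a\in A_k$ satisfies

1. $d(x,a)\le2r_k$ and $N_k(x,a)\le5\mu_k$, and
2. $N_k(a,b)>10\mu_k+1$ for every $b\in A_k$ with $d(a,b)\ge48r_k$.

Let $C_k$ be the set of points that, for each $i=k,\dots,p$, have passed test $i$ at some time so far. Let $C_{p+1}=V_t$.

**One ignored cut.** A pair is *tiny* if its distance is at most $s/n^3$. The first time that a cut of mark at most $\rho_p$ separates a tiny pair of present points, choose one such cut and declare it *ignored* forever. Write $x\sim_ky$ if no non-ignored cut of mark at most $\rho_k$ separates $x$ and $y$. The counts $N_k$ still include the ignored cut.

**Links.** Sample $\theta\in[1,2]$ uniformly and independently. Let $g(x)$ be the earliest point $c$ with $d(x,c)\le\theta r_p$ and $N_p(x,c)=0$. Since $x$ itself qualifies, $g(x)$ is fixed on arrival. Join $x$ and $y$

- by a link of level $k\le p$ if $x,y\in C_k$ and $x\sim_ky$;
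- by a link of level $p+1$ if $g(x)=g(y)$.

The clusters are the connected components of the links. Links never disappear, so clusters never split.

**Lemma 4.** Every cluster has diameter at most $s$.

*Proof.* Suppose $x,y\in C_k$ and $x\sim_ky$. Let $a,b$ be the centers with which they passed test $k$. Then $N_k(a,b)\le10\mu_k+1$. Both centers were present at the later of the two tests, so $d(a,b)<48r_k$. Hence $d(x,y)\le52r_k$.

We claim that if a path of links of level at least $k$ joins $x$ to $z\in C_k$, then
$$d(x,z)\le4r_p+52\sum_{i=k}^pr_i.$$
We use downward induction on $k$. For $k=p+1$ we have $g(x)=g(z)$, and the claim follows.

For $k\le p$, let $z'$ be the first point of the path in $C_k$. Every link on the path implies the equivalence relation $\sim_k$, so $d(z',z)\le52r_k$. The links before $z'$ have level at least $k+1$, and $z'\in C_{k+1}$. The induction hypothesis applies to this prefix.

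Given a cluster, take the least $k$ for which it contains a point $z\in C_k$. All its links have level at least $k$. By the claim, all its points are within $108s/256<s/2$ of $z$. ∎

### 2.2 Tests rarely fail

**Lemma 5.** For every integer $m\ge1$, a ball of radius $mr_k$ contains at most $e^{5m\lambda_k}$ points of $A_k$.

*Proof.* This is trivial for $k=p$. For $k<p$, give each center $c$ the weight $|B_t(c,r_k/2)|$, evaluated when $c$ was added. Divide the centers in the ball into at most $L+1$ classes according to $\lfloor\log_2(\text{weight})\rfloor$.

Consider the moment when the last center $c$ of a class was added. The balls of radius $r_k/2$ around the members of the class are disjoint and lie in $B_t(c,(2m+1)r_k)$. Each has size at least half the weight of $c$. Since $c$ was heavy, the class has at most $2e^{(2m+1)\lambda_k}$ members. Finally, $2(L+1)\le e^{2\lambda_k}$. ∎

Fix a time $t$. Let $\varepsilon_k(x)$ be the supremum, over all ways of adding one fixed marked cut to the process, of the probability that $x$ fails test $k$ at time $t$.

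**Lemma 6.** If $d(x,A_k)\le2r_k$, then $\varepsilon_k(x)\le e^{-\mu_k}$. Moreover, for every $x\in V_t$, the sum of $\varepsilon_p(x)$ over all scales is at most $n^{-19}$.

*Proof.* A Poisson variable $Y$ of mean $\zeta$ satisfies $\Pr[Y\ge h]\le e^{1.75\zeta-h}$ and $\Pr[Y\le h]\le e^{h-\zeta/2}$. Write $\mu=\mu_k\ge40$, and fix a center $a$ within $2r_k$ of $x$.

With the added cut, condition 1 fails with probability at most $e^{-1.5\mu}$. The added cut can only help condition 2. Group the centers $b$ by $m=\lfloor d(a,b)/r_k\rfloor$. By Lemma 5, condition 2 fails with probability at most
$$\sum_{m\ge48}e^{(m+1)\mu/4}\,e^{10\mu+1-m\mu/2}\le3e^{-1.75\mu}.$$
The two bounds sum to at most $e^{-\mu}$.

For $k=p$, take $a=x$, so that condition 1 always holds. A point $b$ with $z=d(x,b)/r_p\ge48$ contributes at most $e^{10\mu+1-z\mu/2}$ to the failure probability. As the scale varies, $z$ runs through a geometric sequence of ratio 2. So each $b$ contributes at most $e^{-\mu_p}\le n^{-20}$ in total. ∎

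### 2.3 The distortion

Fix $u,v\in V_t$ and put $\delta=d(u,v)$. We split the sum in (1) into three cases. Mecke's formula for Poisson processes gives, for any event $F$,
$$\Pr[N_p(u,v)\ge1\text{ and }F]\le\rho_p\delta\,\sup_\sigma\Pr[F\text{ holds after adding the marked cut }\sigma].\tag{2}$$

**Case 1: $N_p(u,v)=0$.** Separation implies $g(u)\ne g(v)$. Then some point $c$ has $N_p(u,c)=N_p(v,c)=0$, while $\theta r_p$ lies in the interval $I_c$ between $d(u,c)$ and $d(v,c)$. The larger of these distances is at least $r_p$. The probability is therefore at most
$$\sum_c e^{-\mu_p}\,\frac{|I_c\cap[r_p,2r_p]|}{r_p}.$$
Since $|I_c|\le\delta$, multiplying by $s$ and summing over the scales gives at most $256p\,n^{-19}\delta=O(\delta)$.

**Case 2: $N_p(u,v)\ge1$ and $s\ge n^3\delta$.** Suppose both points pass test $p$, and only one cut of mark at most $\rho_p$ separates any tiny pair. That cut is then ignored, so $u$ and $v$ are linked. By (2), the probability of separation in this case is at most
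$$\rho_p\delta\Big(\varepsilon_p(u)+\varepsilon_p(v)+\rho_p\sum_{\{x,y\}\text{ tiny}}d(x,y)\Big).$$
The quantity $s\rho_p$ does not depend on $s$ and is $\operatorname{polylog}n$. Also $\sum_s\sum_{\text{tiny}}d(x,y)/s\le2/n$. With Lemma 6, the contribution to (1) is $O(\delta)$.

**Case 3: $N_p(u,v)\ge1$ and $\delta\le s<n^3\delta$.** There are $O(L)$ such scales. Let $k=k(s)$ be the least level such that $u$ is $i$-heavy at time $t$ for all $i\ge k$. We claim that the probability of separation in this case is at most $2\rho_k\delta$.

If $\delta>r_p$, this is trivial because $\rho_0r_p=20$. Otherwise both points are within $2r_i$ of $A_i$ for every $i\ge k$. They are linked if $N_k(u,v)=0$ and both pass all tests $i\ge k$. By (2) and Lemma 6, the probability is at most
$$\rho_k\delta+2\rho_p\delta\sum_ie^{-\mu_i}\le2\rho_k\delta,$$
where we used $\rho_p=2^pp\,\rho_0$ and $\sum_ie^{-\mu_i}\le2e^{-20p}$.

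It remains to sum $s\rho_{k(s)}$. Define
$$G(r)=\max_{m\in\mathbb N,\ m\ge1}\frac1m\ln\frac{|B_t(u,mr)|}{|B_t(u,r/2)|}\ \le\ \sum_{i\ge0}2^{-i}\ln\frac{|B_t(u,2^{i+1}r)|}{|B_t(u,r/2)|}.$$
By telescoping, $\sum_{j\in\mathbb Z}G(2^jr)\le\sum_{i\ge0}2^{-i}(i+2)\ln n=6\ln n$ for every $r>0$.

If $k=0$, then $s\rho_k=O(p)$. If $k\ge1$, then $u$ is not $(k-1)$-heavy, so $\lambda_k<2G(r_{k-1})$. In both cases,
$$s\rho_k\le O(p)\big(1+G(r_0)+G(r_1)\big).$$
Summing over the $O(L)$ scales gives $O(pL)$. By (1), $\mathbb E\,d_t(u,v)=O(pL)\,\delta$, which proves Theorem 1. ∎

## 3. Proof of Theorem 2

The adversary reveals a $D$-dimensional grid and then chooses a random line in it. The algorithm must separate the ends of this line. With advance knowledge it could cut perpendicularly to the line. Instead it may only coarsen the partition it already has, and we show that this costs a factor of about $\sqrt D$. The loss is witnessed by very few edges, so the adversary can repeat the construction inside those edges for about $\log n$ rounds.

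Refining a random part of the instance is the strategy behind the strict lower bounds in [IMSZ10, BFU20]. Recursive edge replacement, and its embedding into $L_1$, follow [GNRS04, LR10]. The main new ingredient is Lemma 8.

### 3.1 Parameters

Let $p=\lceil2\log_2\log_2n\rceil$. All estimates assume that $n$, and hence $p$, is sufficiently large.

If $\alpha<p^2$, take the path on $n$ points. Each subpath of length $2^j$ contains an edge of ultrametric length at least $2^j$. So the average edge has stretch $\Omega(\log n)$, which suffices.

Assume now that $\alpha\ge p^2$, and set
$$D=\lfloor\alpha^2/p^2\rfloor,\qquad T=p^{3p},\qquad M=T^2,\qquad\Gamma=\mathbb Z_M^D,\qquad\gamma=p^{-2}.$$
Thus $p^2\le D\le(\log_2n)/p^2\le2^{p/2}$.

Let $u\in\{-1,0,1\}^D$ be random, each coordinate being the average of two independent signs. Write $|\cdot|$ for the Euclidean norm. Hoeffding's inequality gives
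$$\Pr\big[|\langle y,u\rangle|>p|y|\big]\le2e^{-p^2}\qquad(y\in\mathbb R^D).\tag{3}$$

Index the characters of $\Gamma$ by $\theta\in(2\pi/M)\mathbb Z^D$ modulo $2\pi$, always represented in $(-\pi,\pi]^D$. Then $|\theta|$ obeys the triangle inequality, and
$$\varphi(\theta):=\mathbb E\,e^{i\langle\theta,u\rangle}=\prod_j\cos^2(\theta_j/2)\le e^{-|\theta|^2/4}.$$

As in [AR94], sample $O(D\log M)$ independent copies of $u$ and take a union bound over the $M^D$ characters. This yields a multiset $\Lambda\subseteq\{-1,0,1\}^D$ with $|\Lambda|\le2^p$ and
$$\Big|\mathbb E_{v\in\Lambda}e^{i\langle\theta,v\rangle}-\varphi(\theta)\Big|\le\frac1{200}\quad\text{for all }\theta.\tag{4}$$

Fix $\Lambda$. For $k=0,\dots,p$, put
$$s_k=p^{3k},\qquad S_k=p^4s_k,\qquad r=100p^2,\qquad\eta_k=rS_k=100p^6s_k.$$
Define the random shift $Z_k=\sum_{j=1}^ra_jv_j$, where all $a_j\in\{0,\dots,S_k-1\}$ and $v_j\in\Lambda$ are uniform and independent. A *position* is an integer in $[0,T]$.

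### 3.2 Averaging smooths along random lines

**Lemma 7.** Fix $k$ and $\chi:\Gamma\to[0,1]$, and let $f(z)=\mathbb E\,\chi(z+Z_k)$. Let $y\in\Gamma$ be uniform and independent of $u$. With probability at least $1-e^{-p}$,
$$|f(y+tu)-f(y+t'u)|\le\gamma\quad\text{for all positions with }|t-t'|\le s_k.$$

*Proof.* Write $S=S_k$. The Fourier multiplier taking $\chi$ to $f$ is $\psi(\theta)^r$, where $\psi(\theta)=\mathbb E\,e^{ia_1\langle\theta,v_1\rangle}$.

Suppose $|\theta|>4/S$, and let $a_0=\lceil1/|\theta|\rceil\le S/2$. Then $|a_0\theta|\ge1$. Indeed, either $a_0=1$, or $a_0|\theta|\in[1,2)$ and no coordinate wraps around. So for each $0\le a<S-a_0$, one of $a\theta$ and $(a+a_0)\theta$ has norm at least $1/2$. Hence $|a\theta|\ge1/2$ for at least $S/4$ values $a\in\{0,\dots,S-1\}$. By (4),
$$|\psi(\theta)|\le1-\frac{1-e^{-1/16}}4+\frac1{200}\le0.99,\qquad\text{so}\qquad|\psi(\theta)|^r\le e^{-p^2}.\tag{5}$$

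Fix a smooth even function $w:\mathbb R\to[0,1]$ that equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. Write $w(\omega)=\int\Phi(x)e^{ix\omega}dx$, where $\Phi$ is a real Schwartz function. Put $\beta=4p/S$ and $\kappa(j)=\beta\Phi(\beta j)$. By Poisson summation,
$$\hat\kappa(\omega):=\sum_{j\in\mathbb Z}\kappa(j)e^{ij\omega}=\sum_{m\in\mathbb Z}w\big((\omega+2\pi m)/\beta\big).$$
This lies in $[0,1]$ and equals 1 for $|\omega|\le\beta$. Also $\sum_j|\kappa(j+1)-\kappa(j)|\le\beta\|\Phi'\|_1$.

Define $f_u(z)=\sum_j\kappa(j)f(z+ju)$. Over at most $s_k$ steps in direction $u$, the function $f_u$ changes by at most $s_k\beta\|\Phi'\|_1=O(p^{-3})\le\gamma/3$. By Parseval,
$$\mathbb E_{y,u}|f(y)-f_u(y)|^2=\sum_\theta|\hat\chi(\theta)|^2\,|\psi(\theta)|^{2r}\,\mathbb E_u\big|1-\hat\kappa(\langle\theta,u\rangle)\big|^2\le2e^{-p^2}.$$
Here we used $\sum_\theta|\hat\chi(\theta)|^2\le1$, together with (5) when $|\theta|>4/S$ and (3) otherwise.

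By Markov's inequality and a union bound, $|f-f_u|\le\gamma/3$ at all $T+1$ points $y+tu$, except with probability $18(T+1)p^4e^{-p^2}\le e^{-p}$. The lemma follows from the triangle inequality. ∎

### 3.3 Coarsening cannot adapt to a random line

For $x\in\Gamma$ and a direction $u$, define a random *test edge* as follows. Sample $Z_1,\dots,Z_p$ independently, and put
$$y_p=x,\qquad y_{k-1}=y_k+Z_k.$$
Choose uniformly a level $k\in\{1,\dots,p\}$, a position $t$, an index $i\in\{1,\dots,r\}$ and $b\in\{0,\dots,S_k-1\}$. Writing $Z_k=\sum_ja_jv_j$, the test edge is
$$(z,z+v_i),\qquad z=y_k+tu+\sum_{j<i}a_jv_j+bv_i.$$
For fixed $(x,u)$, the number of possible test edges is at most
$$p(T+1)\,rS_p\,(S_p|\Lambda|)^{rp}=\exp(O(p^4\log p)).\tag{6}$$

**Lemma 8.** Let $P$ be a partition of $\Gamma$ with
$$\Pr_{z\in\Gamma,\,v\in\Lambda}[P(z)\ne P(z+v)]\le4^p/T.$$
For each $(x,u)$, let $Q=Q_{x,u}$ be a coarsening of $P$. Let $x$ be uniform and independent of $u$. Suppose that, with probability at least $1/2$, $Q$ separates $x+tu$ from $x+t'u$ for all positions with $t'-t\ge T/2$. Then $Q$ separates the test edge with overall probability at least $p^{-14}/(T+1)$.

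*Proof.* Suppose not. We follow a boundary of $Q$ through the parallel lines $y_k+tu$, locating it more precisely at each step. It ends at a place where $P$ is unlikely to have a boundary. Note that each $y_k$ is uniform and independent of $u$.

*Sets where $Q$ is unstable.* Let $c_k$ be the expected number of positions $t$ with $Q(y_k+tu)\ne Q(y_{k-1}+tu)$. Each such disagreement forces a separated test edge for some $(i,b)$. So the test edge is separated with probability at least $c_k/(p(T+1)\eta_k)$. Our assumption gives $c_k\le p^{-13}\eta_k$.

Define $U_0=\varnothing$ and
$$U_k=\big\{z:\Pr_{Z_k}[Q(z+Z_k)\ne Q(z)\text{ or }z+Z_k\in U_{k-1}]>\gamma\big\}.$$
Let $m_k$ be the expected number of positions $t$ with $y_k+tu\in U_k$. Since $Z_k$ is independent of $(x,u,y_k)$, we have $m_k\le(c_k+m_{k-1})/\gamma$. By induction,
$$m_k\le2p^{-11}\eta_k=200p^{-2}s_{k-1}.\tag{7}$$

*Sets near the boundary of $P$.* Define
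$$W_0=\{z:\Pr[P(z+Z_0)\ne P(z)]>\gamma\},\qquad W_k=\{z:\Pr[z+Z_k\in W_{k-1}]>\gamma\}.$$
These sets do not depend on $(x,u)$. The shift $Z_0$ consists of at most $\eta_0$ steps in uniformly random directions from $\Lambda$. Hence $W_0$ has density at most $\eta_04^p/(\gamma T)$. Each further level multiplies the density by at most $1/\gamma$, so
$$\frac{|W_p|}{|\Gamma|}\le100p^8(4/p)^p=o(1).\tag{8}$$

Let $E_k$ be the event that there are positions $t<t'$ with $t'-t\le s_k$ such that $y_k+tu$ and $y_k+t'u$ lie outside $U_k\cup W_k$ and in different parts of $Q$.

*The top level.* Choose $t$ uniformly among the positions in $[0,T/4]$, and $t'$ uniformly among those in $[3T/4,T]$. By (7) and (8), both corresponding points avoid $U_p\cup W_p$ with probability $1-o(1)$. Since $s_p=T$, we get $\Pr[E_p]\ge1/2-o(1)$.

*From level $k$ to level $k-1$.* By (7) and Lemma 7, both of the following hold except with probability $200p^{-2}+e^{-p}$:

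- fewer than $s_{k-1}$ positions $t$ have $y_k+tu\in U_k$;
- the conclusion of Lemma 7 holds for $y=y_k$ and $f(z)=\Pr[z+Z_k\in W_{k-1}]$.

Suppose they hold, and that $t,t'$ witness $E_k$. List the positions in $[t,t']$ whose points lie outside $U_k$. The list starts with $t$ and ends with $t'$. So two consecutive entries $\tau<\tau'$ have their points in different parts of $Q$. By the first property, $\tau'-\tau\le s_{k-1}$.

Since $y_k+tu\notin W_k$, we have $f(y_k+tu)\le\gamma$. By the second property, $f\le2\gamma$ at positions $\tau$ and $\tau'$.

Everything so far is determined by $(x,u,y_k)$. Now reveal $Z_k$. Except with probability $3\gamma$ each, the two shifted points keep their $Q$-parts and avoid $U_{k-1}\cup W_{k-1}$. They then witness $E_{k-1}$. Hence $\Pr[E_{k-1}]\ge\Pr[E_k]-O(p^{-2})$, and
$$\Pr[E_0]\ge1/2-o(1).$$

*The bottom level.* On $E_0$, two consecutive points of the line through $y_0$ lie outside $W_0$ and in different parts of $Q$. They therefore lie in different parts of $P$.

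Let $\chi$ color the parts of $P$ by independent fair bits. With probability $1/2$, the two points get different colors. In that case the values of $\mathbb E_{Z_0}\chi(\cdot+Z_0)$ at these points differ by at least $1-2\gamma>\gamma$. Applying Lemma 7 to each fixed $\chi$ gives $\Pr[E_0]\le2e^{-p}$, a contradiction. ∎

### 3.4 The metric space

**A norm.** Call $u$ *good* if $|u|^2\ge D/4$ and $|\langle u,v\rangle|\le p\sqrt D$ for all $v\in\Lambda$. By (3) and $D\ge p^2$, this has probability $1-o(1)$.

Let $g=u/(p\sqrt D)$ if $u$ is good, and $g=0$ otherwise. The law of $g$ is symmetric. Let $\|y\|$ be the maximum of $\langle g,y\rangle$ over all possible values of $g$. Then
$$\|v\|\le1\ \ (v\in\Lambda),\qquad\|u\|\ge\frac{\sqrt D}{4p}\ \ (u\text{ good}),\qquad\|y\|\le\frac{|y|}p.\tag{9}$$
The Paley–Zygmund inequality gives $\Pr[|\langle u,y\rangle|\ge|y|/2]\ge1/12$. Therefore
$$\mathbb E|\langle g,y\rangle|\ge\frac{|y|}{40p\sqrt D}\ge\frac{\|y\|}{40\sqrt D}.\tag{10}$$
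In particular, $\|\cdot\|$ is a norm.

**The gadget.** Identify $\Gamma$ with the box $\{0,\dots,M-1\}^D$. Put $H=T^3$, so that $\|z\|\le H$ on the box. Let $\zeta(h)=\min(h/H,\,1,\,3-h/H)$, and define
$$G=\{(\zeta(h)z,h):z\in\Gamma,\ h=0,\dots,3H\}$$
with metric $\max(\|y-y'\|,|h-h'|)$.

We call $h$ the *height*. The *terminals* are $(0,0)$ and $(0,3H)$. A point of height $h$ is at distances $h$ and $3H-h$ from them. An *edge* of $G$ is a pair of points of consecutive heights at distance 1. Each layer of height $h\in[H,2H]$ is an isometric copy of the box. Also
$$|G|\le(3H+1)M^D=\exp(O(Dp\log p))=n^{o(1)}.$$

**The recursion.** Let $q=\lfloor\ln n/(2p^5)\rfloor$ and $\ell_i=(3H)^{-i}$. Start with one level-0 edge of length 1. For $i=1,\dots,q$, glue to every level-$(i-1)$ edge a copy of $G$ scaled by $\ell_i$. The lower and upper terminals are identified with the lower and upper endpoints of the edge. The edges of these copies are the level-$i$ edges.

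Let $X$ be the result, with the shortest-path metric. Each gluing identifies two pairs at equal distance, so every copy is isometrically embedded in $X$.

**Lemma 9.** $X$ $\alpha$-embeds into $L_1$.

*Proof.* Cut $G$ by the set $\{(y,h):h+\langle g,y\rangle<\tau\}$, with $\tau$ uniform in $(0,3H)$. The function $h+\langle g,y\rangle$ takes values in $[0,3H]$ and does not decrease upward along edges. By symmetry of $g$, two points with difference $(\Delta y,\Delta h)$ are separated with probability
$$\frac{\mathbb E\,|\Delta h+\langle g,\Delta y\rangle|}{3H}=\frac{\mathbb E\max(|\Delta h|,|\langle g,\Delta y\rangle|)}{3H}.\tag{11}$$
For an edge this equals $1/(3H)$.

Define a random cut of $X$ recursively, starting by cutting the level-0 edge. If an edge is not cut, put the copy glued to it entirely on the side of its endpoints. If it is cut, cut that copy independently as above.

Let $\rho(x,y)$ be the probability that $x$ and $y$ are separated. This is an $L_1$ pseudometric, and it equals $\ell_i$ on each level-$i$ edge. By (10) and (11), $d/(40\sqrt D)\le\rho\le d$ within each copy. Hence $\rho\le d$ on all of $X$.

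The *interior* of an edge $e$ consists of all points recursively glued to it, other than its endpoints $e^\pm$. An interior point $x$ satisfies $d(e^-,x)+d(x,e^+)=d(e^-,e^+)$. Since $\rho\le d$ with equality on $e$, it follows that $\rho(x,e^\pm)=d(x,e^\pm)$. So, given that $e$ is cut and given all choices outside its interior, $x$ lies on each side with probability at least $d(x,\{e^\pm\})/d(e^-,e^+)$. Consequently,
$$\rho(x,y)\ge d(x,\{e^\pm\})\quad\text{for every }y\text{ outside the interior of }e.\tag{12}$$

Given $x\ne y$, take a deepest copy that, together with the interiors of its edges, contains both points. If $x$ belongs to this copy, let $x'=x$. Otherwise let $x'$ be the nearer endpoint of the edge of this copy whose interior contains $x$. Define $y'$ likewise.

By (12), both $d(x,x')$ and $d(y,y')$ are at most $\rho(x,y)$. Thus $\rho(x',y')\le3\rho(x,y)$, and
$$d(x,y)\le2\rho(x,y)+40\sqrt D\,\rho(x',y')\le122\sqrt D\,\rho(x,y)\le\alpha\,\rho(x,y).$$
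Scaling $\rho$ by $\alpha$ gives the embedding. ∎

### 3.5 The adversary

Given $(x,u)$, define a random *test path* between the terminals of $G$. Sample a test edge, and let $z,z'$ be its endpoints in the box. If the edge wraps around modulo $M$, replace $z'$ by $z$. Choose $z_H,\dots,z_{2H}$ independently and uniformly from $\{z,z'\}$. Set $z_h=z_H$ for $h<H$ and $z_h=z_{2H}$ for $h>2H$.

The points $(\zeta(h)z_h,h)$ form a path of $3H$ edges of $G$. By (6), all possible test paths for a fixed $(x,u)$ together use at most $e^{p^5}$ edges.

The input is random and independent of the algorithm's coins. Initially the level-0 edge is *active*. Stage $i=1,\dots,q$ has two steps.

1. Reveal all new points of the copies glued to active level-$(i-1)$ edges.
2. Sample a fresh pair $(x_i,u_i)$, distributed as in Lemma 8. In each of these copies, activate all edges of all possible test paths for $(x_i,u_i)$.

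At most $qe^{p^5q}|G|\le n^{1/2+o(1)}\le n$ points are revealed.

Consider an algorithm with distortion $K$. We may assume $K\le2^p$, since $2^p\ge\log_2^2n$. Let $d^{(i)}$ be its ultrametric after stage $i$, and let $d^*=d^{(q)}$.

For the analysis, let $e_0$ be the level-0 edge. Let $e_i$ be a uniformly random edge of a fresh test path for $(x_i,u_i)$ in the copy glued to $e_{i-1}$. Every $e_i$ is active. Put
$$R=\frac{T\sqrt D}{8p}\ge\frac T8.$$

**Lemma 10.** For $1\le i\le q$, we have $\Pr[d^*(e_i)\ge R\ell_i]\ge p^{-14}/(18T)$.

*Proof.* Fix $h\in[H,2H)$, and identify $\Gamma$ with layer $h$ of the copy glued to $e_{i-1}$. Let $P$ and $Q$ be the partitions of $\Gamma$ given by the equivalence relations $d^{(i)}<R\ell_i$ and $d^*<R\ell_i$. By monotonicity, $Q$ coarsens $P$. The partition $P$ is determined before $(x_i,u_i)$ is sampled.

A uniformly random pair $(z,z+v)$ with $v\in\Lambda$ wraps around with probability at most $D/M$. Otherwise its distance is at most $\ell_i$. So the expected fraction of these pairs separated by $P$ is at most $K/R+D/M\le9\cdot2^p/T$. By Markov's inequality, $P$ satisfies the hypothesis of Lemma 8 with probability at least $1/2$.

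Condition on the algorithm's coins, on $e_{i-1}$, and on $(x_j,u_j)$ for all $j\ne i$. Then $P$ is fixed, and $Q$ is a function of $(x_i,u_i)$, whose law is unchanged.

With probability $1-o(1)$, the direction $u_i$ is good and the line $x_i+tu_i$, $0\le t\le T$, stays in the box. In that case (9) shows that positions at least $T/2$ apart are at distance at least $R\ell_i$. Since $d^*\ge d$, the partition $Q$ separates them.

Thus Lemma 8 applies whenever $P$ satisfies its hypothesis. Removing the conditioning, the test edge is separated by $Q$ and does not wrap around with probability at least
$$\frac{p^{-14}}{2(T+1)}-\frac DM\ge\frac{p^{-14}}{3T}.$$
On this event, whatever $z_{h+1}$ is, the ultrametric inequality puts one of $(z,h)$ and $(z',h)$ at $d^*$-distance at least $R\ell_i$ from $(z_{h+1},h+1)$. That point is chosen for the path with probability at least $1/2$. Finally, the lower endpoint of $e_i$ has height in $[H,2H)$ with probability $1/3$. ∎

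If $d^*(e_{j-1})\ge\tau$, then some edge of the test path between its endpoints also has $d^*$-length at least $\tau$. Hence $\Pr[d^*(e_j)\ge\tau]\ge\Pr[d^*(e_{j-1})\ge\tau]/(3H)$ for every $\tau$. With Lemma 10, this gives
$$\Pr[d^*(e_q)\ge R\ell_i]\ge\frac{\ell_q}{\ell_i}\cdot\frac{p^{-14}}{18T}.$$

The input and $e_q$ are independent of the algorithm's coins, so $\mathbb E\,d^*(e_q)\le K\ell_q$. Integrating the tail of $d^*(e_q)$ over the disjoint intervals $(R\ell_i/2,R\ell_i]$ yields
$$K\ge\sum_{i=1}^q\frac{R\ell_i}{2\ell_q}\Pr[d^*(e_q)\ge R\ell_i]\ge\frac{q\sqrt D}{288\,p^{15}}=\Omega\!\left(\frac{\alpha\log n}{p^{21}}\right).$$
Together with Lemma 9, this proves Theorem 2. ∎

## 4. Proof of Theorem 3

We use the ball carving of [Bar96, BFU20] and the single designated ball of [CH26]. There are two changes. The merging threshold depends on a pair's arrival time, and the chance of designating a ball is summed over all scales at once.

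**Carving.** At scale $s$, put $\beta_k=32\ln(2k)/s$ and $q_k=(2k)^{-2}$. Give $v_k$ a closed ball with an independent radius $R_k\in[s/16,s/8]$ of density
$$\frac{\beta_ke^{-\beta_k(r-s/16)}}{1-q_k}\ \le\ \beta_k\big(\Pr[R_k\ge r]+2q_k\big)\ \le\ 2\beta_k.$$
The *owner* of a point is the first ball containing it. A ball *touches* a pair if it contains at least one of its points, and *cuts* the pair if it contains exactly one.

Fix $i<j\le t$ and put $\delta=d(v_i,v_j)$. The density bound gives
$$\Pr[\text{ball }k\text{ cuts the pair}]\le\beta_k\delta\,\big(\Pr[\text{ball }k\text{ touches the pair}]+2q_k\big).$$
Multiply by the probability that no earlier ball touches the pair, and sum over $k\le i$. Since $\sum_k2q_k<1$,
$$\Pr[\text{the first of the balls }1,\dots,i\text{ to touch the pair cuts it}]\le2\beta_i\delta.\tag{13}$$
This event occurs whenever the two owners differ. The same calculation proves (13) when any one fixed ball is deleted from the list.

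**Merging.** Call a pair $(v_a,v_b)$ with $a<b$ *close* if $d(v_a,v_b)\le s/(2b)^4$. The first time a close pair has different owners, designate the earlier of its two owners, permanently.

The clusters are the classes of points with a common owner, with one exception: every class that forms a close pair with the designated class is merged with it. Clusters never split, and their diameter is at most $3s/4+2s/16\le s$.

**Analysis.** There are $O(\log(2j))$ scales $s\ge\delta$ at which $(v_i,v_j)$ is not close. By (13), they contribute $O(\log(2i)\log(2j))\,\delta$ to (1).

Suppose the pair is close but separated. Then some ball $k$ has been designated, and it owns neither point. So both of the following events occur:

- the event in (13), with ball $k$ deleted;
- the event $F_{k,s}$ that ball $k$ cuts some close pair $(v_a,v_b)$ with $k\le b\le t$.

These events are independent, since only the second depends on $R_k$ and it depends on no other radius. The close scales therefore contribute at most $O(\log(2i))\,\delta\sum_{s,k}\Pr[F_{k,s}]$ to (1). Finally,
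$$\sum_{s,k}\Pr[F_{k,s}]\le\sum_{b\ge2}\ \sum_{a<b}\ \sum_{k\le b}\ \sum_{s\ge(2b)^4d(v_a,v_b)}\frac{64\ln(2b)\,d(v_a,v_b)}s=O\Big(\sum_{b\ge2}\frac{\ln(2b)}{b^2}\Big)=O(1).$$
This proves Theorem 3. ∎
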